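\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newenvironment{lmn}[1]{\medskip\noindent{\bf Lemma #1.}\it}{\medskip}
\newcommand{\pg}{\paragraph}
\newcommand{\dr}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\St}{\tilde S}
\newcommand{\vt}{\tilde v}
\newcommand{\wt}{\tilde w}
\newcommand{\lh}{\hat\lambda}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Hyperideal convex hulls in hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact 3-manifold whose interior carries a convex co-compact hyperbolic metric. We prove that the convex hulls of finitely many ideal or hyperideal points, for such metrics, are parametrized by the bending laminations of their boundaries, and we determine which laminations occur.

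In the polyhedral case this removes the incompressibility hypothesis from Schlenker's theorem on the dihedral angles of hyperideal manifolds. The result also covers the hulls that touch the convex core, which can be bent along irrational laminations.

\begin{center}{\bf R\'esum\'e}\end{center}

Dans une vari\'et\'e hyperbolique convexe co-compacte de dimension 3, l'enveloppe convexe d'un nombre fini de points id\'eaux ou hyperid\'eaux est d\'etermin\'ee par sa lamination de plissage. Nous d\'ecrivons les laminations obtenues, sans supposer le bord incompressible ni l'enveloppe poly\'edrale.
\end{abstract}

\tableofcontents

\pg{Hyperbolic manifolds with boundary}

Throughout, $M$ is a compact, connected, oriented 3-manifold with non-empty boundary, whose interior admits a convex co-compact hyperbolic metric. The ball and the solid torus are allowed. Two families of results describe convex hyperbolic metrics on $M$ by the way the boundary is bent.

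The first concerns polyhedral boundaries with vertices at or beyond infinity. The dihedral angles were characterized by Rivin \cite{Ri} for ideal polyhedra, by Bao and Bonahon \cite{BB} for hyperideal polyhedra, and by Rousset \cite{Ro} in the fuchsian case. Schlenker \cite{S1,S2} extended these results to every $M$ with incompressible boundary. He then allowed compressible boundary when no vertex is ideal \cite{S3}, by doubling the truncated manifold to obtain a convex core.

The second concerns convex cores. Their bending laminations were characterized by Bonahon and Otal \cite{BO} and by Lecuire \cite{L1}. Dular and Schlenker \cite{DS1} proved that the lamination determines the metric, and Dular \cite{Du} extended this to geometrically finite manifolds.

A manifold cannot be doubled along an ideal vertex, and two cases are not covered by these results. One is that of ideal vertices on a compressible boundary. The other comes from the observation in \cite[Section 7]{S2} that the convex hull of finitely many ideal points need not be polyhedral, because its boundary may touch the convex core. We treat both at once.

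\pg{Hyperideal convex hulls}

Fix a non-empty finite set $V\subset\dr M$ such that each component of $\dr M\setminus V$ has negative Euler characteristic. Some components of $\dr M$ may contain no point of $V$.

\begin{df}
A {\bf configuration} consists of:
\begin{itemize}
\item a convex co-compact Kleinian group $\Gamma$, with domain of discontinuity $\Omega$, and an orientation-preserving homeomorphism $h:M\to(H^3\cup\Omega)/\Gamma$;
\item disjoint embedded closed round disks $D_v\subset\Omega/\Gamma$, $v\in V$, with $h(v)\in D_v$.
\end{itemize}
A disk may be reduced to a point. The vertex $v$ is then {\bf ideal}; otherwise it is {\bf strictly hyperideal}. Configurations are taken up to isometry, and up to the isotopies of $h$ that keep each $h(v)$ in $D_v$.
\end{df}

We write $\cC$ for the space of configurations. The holonomy and the disks provide local coordinates, which make it a locally compact metrizable space.

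Let $x\in\cC$. The planes bounded by the lifts of the non-degenerate disks are its {\bf mirrors}. Let $G$ be the discrete group generated by $\Gamma$ and the reflections in the mirrors. Let $X\subset S^2$ be the union of the limit set of $G$ and the $G$-orbits of the ideal vertices, and let $K\subset H^3$ be the convex hull of $X$. The quotient $K/G$ is the convex hull of the vertices, truncated along the mirrors. We call $x$ {\bf flat} if $K$ has empty interior, and we write $\cC^*$ for the set of configurations that are not flat.

\pg{Bending laminations}

Let $S$ be the complement in $\dr M$ of small open disks $\Delta_v$ around the points of $V$, and let $c_v=\dr\Delta_v$. Let $\ML(S)$ be the space of measured laminations made of finitely many weighted essential arcs and of a lamination in the interior of $S$ with no peripheral leaf. The {\bf mass} $i(\lambda,c)$ of a closed curve or proper arc $c$ is the least transverse measure in its homotopy class, the ends of arcs being free to slide along $\dr S$. The masses of closed curves define the topology of $\ML(S)$. For $x\in\cC^*$, the bending of $\dr K$ defines an element $b(x)\in\ML(S)$.

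Let $\St$ be the preimage of $S$ in the boundary of the universal cover $\tilde M$. Give $S$ an auxiliary hyperbolic metric with geodesic boundary. A {\bf line} is a lift to $\St$ of a geodesic arc orthogonal to $\dr S$ at both ends, or of a primitive closed geodesic that is not contractible in $M$. Its mass is that of the arc or closed geodesic. Two lines are {\bf parallel} if they join the same boundary components of $\St$, or if they are invariant under a common non-trivial element of $\pi_1M$.

\begin{df}
A lamination $\lambda\in\ML(S)$ is {\bf admissible} if:
\begin{itemize}
\item[(A1)] its arcs and closed leaves have weight less than $\pi$;
\item[(A2)] each non-contractible closed curve in $\St$ has mass at least $2\pi$, with equality only if it is homotopic to a boundary component;
\item[(A3)] each essential arc in $\St$ with both ends on the same boundary component has mass greater than $\pi$;
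\item[(A4)] there is $\eta>0$ such that the masses of two distinct parallel lines always add up to at least $\eta$.
\end{itemize}
\end{df}

\begin{thm}\label{tm:main}
The map $b$ is a homeomorphism from $\cC^*$ onto the set of admissible laminations. A vertex $v$ is ideal for $x$ if and only if $i(b(x),c_v)=2\pi$.
\end{thm}

\pg{Dihedral angles}

In a {\bf cellulation} $\sigma$ of $\dr M$, the faces are embedded polygons, and two faces that meet do so in a single vertex or a single edge. Paths in the dual graph are taken without backtracking. As in \cite{S2}, a {\bf circuit} is a closed path that is contractible in $M$, and it is {\bf elementary} if it bounds a dual face. A {\bf simple path} has both ends on a dual face $f$, is not contained in $\dr f$, and is homotopic in $M$ to a path in $f$. The polyhedral case of Theorem \ref{tm:main} is the main theorem of \cite{S2} without its hypothesis on $\dr M$.

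\begin{thm}\label{tm:angles}
Let $\sigma$ be a cellulation of $\dr M$, compressible or not, and let $w$ be a function on its edges with values in $(0,\pi)$. Then $\sigma$ and $w$ are the combinatorics and the exterior dihedral angles of a hyperideal hyperbolic structure on $M$ if and only if:
\begin{itemize}
\item $w$ sums to at least $2\pi$ along each circuit, with equality only for elementary circuits;
\item $w$ sums to more than $\pi$ along each simple path.
\end{itemize}
The structure is unique up to isotopy.
\end{thm}

\pg{Outline of the proof}

Section 1 shows that $b$ is continuous and takes admissible values. Section 2 deduces the strictly hyperideal case from the theorems on convex cores, by the doubling argument of \cite[Section 10]{S2} and \cite{S3}. Uniqueness in the presence of ideal vertices comes from the following statement.

\begin{lmn}{\ref{lm:rigidity}}
Suppose that $i(\lambda,c_v)=2\pi$ for all $v\in V$. If $b^{-1}(\lambda)$ is compact, it has at most one point.
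\end{lmn}

The method is that of Dular and Schlenker \cite{DS1}: the fiber is both real-analytic and contractible. Contractibility is obtained by pushing the fiber into a region where $b$ is known to be a homeomorphism, as Dular \cite[Theorem D]{Du} does for rank one cusps. The main work is in the compactness statement.

\begin{lmn}{\ref{lm:compact}}
Let $\lambda$ be admissible, and let $x_n\in\cC^*$ satisfy $b(x_n)=t_n\lambda$ with $t_n\to1$. Then a subsequence converges to some $x\in\cC^*$ with $b(x)=\lambda$.
\end{lmn}

The properness theorem for convex cores \cite{L3} does not apply here, since the doubled manifolds diverge when a disk shrinks to a point. We enlarge the shrinking disks to a canonical size. This destroys the control on the bending lamination, but it keeps the length of $\lambda$ bounded, which suffices for algebraic convergence. We then recover the boundary metric of the original hulls. The passage from a length bound to algebraic convergence, and from there to the boundary metric, follows the scheme of \cite{BO,L1}; the last step is also related to \cite{Ba}.

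The proof of \cite{S2} uses incompressibility to connect the spaces of angles. Here only the rays $t\lambda$ are needed, so that question does not arise.

\section{Hyperideal manifolds}

\pg{Deformation spaces}

Fix the set of ideal vertices. By the Ahlfors--Bers theorem for $G$ (see \cite{Ma}), the conformal structure on the complement of the disks in $\Omega/\Gamma$ identifies the corresponding configurations with the Teichm\"uller space of $S$, with a puncture at each ideal vertex and a border at each other vertex. When all vertices are ideal, this is a complex manifold on which the holonomy and the vertices vary holomorphically.

We write $\theta(\lambda)$ for the largest weight of an arc or closed leaf of $\lambda$. This function is upper semicontinuous on $\ML(S)$.

\pg{The boundary of the hull}

Let $x\in\cC^*$ and $U=S^2\setminus X$. We use the following facts from \cite{EM,KP}.

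The surface $\dr K$ is complete, hyperbolic, and bent along a measured lamination. The nearest point retraction $r:U\to\dr K$ is a homotopy equivalence. It identifies $\dr K/G$ with $S$, which receives a hyperbolic metric $m(x)$ with cusps at the ideal vertices and geodesic boundary at the others.

The {\bf Thurston metric} of $U$ is the infimum of the Poincar\'e metrics of the round disks contained in $U$. It dominates the Poincar\'e metric of any domain containing $U$, and it is obtained by grafting $\dr K$. In particular the transverse measure of $r\circ\alpha$ is at most the Thurston length of $\alpha$. Conversely, a geodesic of $\dr K$ of length $l$ and transverse measure $a$ is the image of a path of Thurston length at most $l+a$.

Let $\mu$ be the product of the transverse measure by the length along the leaves. There are universal constants $C_1,C_2>0$ such that, for $B\subset\dr K$,
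\begin{equation}\label{eq:steiner}
\mathrm{vol}\{p:\ 0<d(p,K)<1,\ p\mbox{ projects to }B\}=C_1\,\mathrm{area}(B)+C_2\,\mu(B)~.
\end{equation}

\pg{Links}

Let $\vt$ be a lift of a vertex. If it is strictly hyperideal, its {\bf link} is the intersection of $K$ with its mirror. By symmetry, the link is also the orthogonal projection of $K$ on the mirror, and the leaves that cross the mirror do so orthogonally. If $\vt$ is ideal, send it to $\infty$. Its link is then the Euclidean convex hull of $X\setminus\{\infty\}$, and near $\vt$ the set $K$ is the vertical prism over the link.

In both cases the leaves ending at $v$ have finite total measure. By Poincar\'e recurrence they form finitely many arcs \cite{PH}. So $b(x)\in\ML(S)$, and the link is a convex polygon whose exterior angles are the weights of these arcs. By the Gauss--Bonnet formula, $i(b(x),c_v)\geq2\pi$, with equality exactly when $v$ is ideal.

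\pg{Geodesics on the boundary}

The next two lemmas are of a classical kind, compare \cite{BO,L1}.

\begin{lemma}\label{lm:curves}
Let $\alpha$ be a geodesic of $\dr K$, considered as a curve in $H^3$.
\begin{enumerate}
\item If $\alpha$ is a segment of transverse measure at most $a<\pi$, its length exceeds that of its chord by at most $a\tan(a/2)$. Its Hausdorff distance to the chord is therefore bounded in terms of $a$, by a bound that goes to $0$ with $a$.
\item If $\alpha$ is complete and its unit subsegments have small enough measure, it stays arbitrarily close to a geodesic of $H^3$, on which it projects monotonically.
\item If $\alpha$ is closed, its measure is greater than $2\pi$.
\item If both ends of $\alpha$ go to the same ideal vertex, its measure is greater than $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curvature measure $\kappa$ of $\alpha$ in $H^3$ is at most its transverse measure. Let $\phi$ be the angle between $\alpha$ and the direction pointing away from its initial point, which may be at infinity. Then $d\phi\leq\kappa-\sin\phi\,ds$.

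In case 1 this gives $\phi\leq a$ and $\int\sin\phi\leq a$. The excess of length is $\int(1-\cos\phi)=\int\tan(\phi/2)\sin\phi$, and the bound follows. In case 2 it shows that $\phi$ stays small, whichever initial point is chosen on $\alpha$.

In case 4, $\phi$ goes from $0$ to $\pi$, so $\int\kappa\geq\pi+\int\sin\phi$. The last integral is positive because $\alpha$ is locally injective. In case 3, $\alpha$ is not contained in a geodesic of $H^3$ for the same reason. Its total curvature is at least that of a non-degenerate inscribed triangle, which exceeds $2\pi$.
\end{proof}

\begin{lemma}\label{lm:short}
A simple closed geodesic $d$ of $\dr K$ of length $l$ has transverse measure at most $2\pi+o(1)$ as $l\to0$, uniformly in $K$.
\end{lemma}

\begin{proof}
The curve $d$ cuts the sphere $\dr K\cup X$ into two disks, and both contain points of $X$. Pick $o\in d$. Then $d$ bounds a singular disk in $K\cap B(o,l/2)$. A geodesic joining points of $X$ on opposite sides of $d$ meets $d$ or links with it, so it passes within $l/2$ of $o$.

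Hence there are upper half-space coordinates with $o=(0,1)$ in which $X$ avoids an annulus $A=\{\eps<|z|<1/\eps\}$, with $\eps=O(l)$, and meets both components of its complement. A horoball centered at a point with $|z|\leq\eps$ and avoiding the interior of $K$ has Euclidean diameter $O(\eps)$. So $r$ sends such points far from $o$, and likewise those with $|z|\geq1/\eps$. Thus $r^{-1}(d)\subset A$. Since $d$ is simple, it is homotopic to the image of the unit circle. The Thurston length of that circle in $U$ is at most its Thurston length in $A$, which is $2\pi+o(1)$.
\end{proof}

\pg{Continuity}

For convex cores, the following is due to Keen and Series \cite{KS}.

\begin{lemma}\label{lm:cont}
If $x_n\to x$ in $\cC$, then $X_n\to X$ in the Hausdorff topology. If moreover $x\in\cC^*$, then $x_n\in\cC^*$ for large $n$, $b(x_n)\to b(x)$, and the lengths of closed curves for $m(x_n)$ converge to those for $m(x)$.
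\end{lemma}

\begin{proof}
Let $G_n^1$ be generated by $\Gamma_n$ and the reflections at the vertices that are strictly hyperideal for $x$. By stability, $G_n^1$ is conjugate to $G$ by quasi-conformal maps tending to the identity. The set $X_n$ consists of the limit set of $G_n^1$ and of a non-empty subset of each $G_n^1$-translate of the remaining disks. Those disks shrink to points, so $X_n\to X$ and $K_n\to K$.

Suppose that $K$ has non-empty interior. The induced metrics of convex surfaces converge with the surfaces \cite{Al}, so each local isometric chart of $\dr K$ is a uniform limit of such charts of the $\dr K_n$. The nearest point projections converge too. So \eqref{eq:steiner} shows that $\mu_n\to\mu$ weakly.

In the charts, the bending laminations are therefore locally bounded, and each of their weak limits is a measured lamination with length measure $\mu$. The length measure determines the leaves and their transverse measure, so this limit is the bending lamination of $\dr K$. Finally $r_n\to r$ locally uniformly, so the charts are compatible with the markings and the group actions. The convergence of lengths and masses follows.
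\end{proof}

\pg{Necessary conditions}

\begin{lemma}\label{lm:necessary}
For each $x\in\cC^*$, $b(x)$ is admissible.
\end{lemma}

\begin{proof}
(A1) holds because $K$ has non-empty interior. (A2) follows from point 3 of Lemma \ref{lm:curves} and from the description of the links. (A3) follows from point 4 at an ideal vertex, and from point 3, applied to the doubled arc, at a strictly hyperideal one.

For (A4), choose cusp neighborhoods so small that a geodesic which enters one and leaves it again makes a full turn around the cusp, and so has measure at least $2\pi$. Let $K^0$ be the complement of their lifts in $\dr K$. The action of $G$ on $K^0$ is co-compact. Hence there is $\delta>0$ such that a point of $\dr K$ at distance at most $\delta$ in $H^3$ from a point of $K^0$ is joined to it by a path in $\dr K$ shorter than the injectivity radius there.

Take two parallel lines of small mass. Realize them as geodesics of $\dr K$, and extend them by reflection if they end on mirrors. We obtain complete geodesics $\alpha,\alpha'$ of $\dr K$ with the same two endpoints in $S^2$. The lengths of closed geodesics, and of arcs between mirrors, are bounded below. So point 2 of Lemma \ref{lm:curves} applies: if the masses are below some $\eta>0$, then $\alpha$ and $\alpha'$ stay within $\delta/2$ of the same geodesic of $H^3$.

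They therefore travel together on $\dr K$ as long as $\alpha$ is in $K^0$. It leaves $K^0$ only to go straight out a cusp, and then $\alpha'$ goes out the same cusp. Thus they have lifts with the same endpoints in the universal cover of $\dr K$, and $\alpha=\alpha'$.
\end{proof}

\section{Strictly hyperideal manifolds}

\pg{Results on convex cores}

Let $W$ be the double of $M$ along the disks $\Delta_v$. Its boundary $\Sigma$ is the double of $S$, and the components of $\Sigma$ have genus at least $2$. Doubling embeds $\ML(S)$ in $\ML(\Sigma)$, as one sees in Dehn--Thurston coordinates \cite{PH}. We write $\lh$ for the double of $\lambda$.

If no vertex of $x$ is ideal, the orientation-preserving subgroup $G^+$ of $G$ defines a convex co-compact structure on $W$. Its convex core is $K/G^+$, and its bending lamination is the double of $b(x)$.

A {\bf meridian} is the boundary of an essential disk in $W$. An annulus in $W$ is {\bf essential} if it is incompressible and cannot be homotoped into $\Sigma$ relative to its boundary. We will use two known results.

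\begin{thm}[\cite{BO,L1,KS,DS1}]\label{tm:cores}
The bending lamination defines a homeomorphism from the space of isotopy classes of convex co-compact metrics on $W$ with 3-dimensional convex core onto the set of $\beta\in\ML(\Sigma)$ such that:
\begin{enumerate}
\item the closed leaves of $\beta$ have weight less than $\pi$;
\item $i(\beta,\dr A)$ is bounded below by a positive constant over the essential annuli $A$;
\item $i(\beta,d)>2\pi$ for each meridian $d$.
\end{enumerate}
\end{thm}

\begin{thm}[Lecuire {\cite[Theorem 6.6]{L2}}, see also {\cite[Section 3]{L3}}]\label{tm:algebraic}
Let $\beta\in\ML(\Sigma)$ be such that $i(\beta,\dr E)$ is bounded below by a positive constant over the essential disks and annuli $E$. Let $\beta_n$ be weighted multicurves converging to $\beta$, whose supports converge to that of $\beta$ in the Hausdorff topology. Let $\rho_n$ be holonomies of convex co-compact structures on $W$ for which the length of $\beta_n$ is bounded. Then, up to conjugation, a subsequence of $(\rho_n)$ converges.
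\end{thm}

The limit is discrete and faithful, since $\pi_1W$ is non-elementary \cite{Ma}.

\pg{Doubling admissible laminations}

\begin{lemma}\label{lm:double}
If $\lambda$ is admissible, then $\lh$ satisfies conditions 1 and 2 of Theorem \ref{tm:cores}, and it satisfies condition 3 for the meridians other than the $c_v$.
\end{lemma}

\begin{proof}
Condition 1 is (A1). Give $\Sigma$ a symmetric hyperbolic metric. The universal cover of $W$ is a tree of copies of $\tilde M$, glued along lifts of the $\Delta_v$, and the edge stabilizers are trivial. A geodesic in its boundary defines a path in the tree. Each backtrack of this path gives an arc as in (A3), of mass greater than $\pi$.

A meridian defines a closed path. If that path is constant, (A2) applies. Otherwise it backtracks at least twice, and the mass is greater than $2\pi$.

Let now $A$ be an essential annulus, and suppose that $i(\lh,\dr A)<\min(\eta,\pi-\theta(\lambda))$. Straighten the two boundary curves of a lift of $A$ to geodesics $\gamma,\gamma'$. They are invariant under a common $g\neq1$ in $\pi_1W$, and they do not backtrack. We show that $\gamma=\gamma'$. Since $W$ is aspherical, $A$ can then be homotoped into $\Sigma$, a contradiction.

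If $g$ fixes a vertex of the tree, this vertex is unique. Then $\gamma$ and $\gamma'$ are parallel lines in the same copy of $\St$, and they coincide by (A4).

Otherwise both follow the axis of $g$. In each copy of $\St$ along the axis they determine two arcs $a,a'$, which are homotopic by (A4). Lift this homotopy to the universal cover of $S$. The ends of $a$ and $a'$ are then joined by two boundary segments. A leaf issued from one of these segments either crosses $a$ or $a'$, or is the common perpendicular of the two boundary geodesics. So each segment has measure at most $\theta(\lambda)+i(\lh,\dr A)<\pi$.

On each lift of a curve $c_v$ crossed by $\gamma$ and $\gamma'$, we obtain in this way two paths with the same endpoints, one from each side. Their total measure is less than $2\pi\leq i(\lambda,c_v)$, so they are homotopic with fixed endpoints. Hence $\gamma$ and $\gamma'$ have lifts to the universal cover of $\Sigma$ that cross the same bi-infinite sequence of lifts of the $c_v$. So they coincide.
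\end{proof}

Call an admissible lamination {\bf strict} if $i(\lambda,c_v)>2\pi$ for all $v$. If $\lambda$ is admissible, $t>1$ and $t\theta(\lambda)<\pi$, then $t\lambda$ is admissible and strict.

\begin{lemma}\label{lm:strict}
The map $b$ is a homeomorphism from the set of $x\in\cC^*$ with no ideal vertex onto the set of strict admissible laminations.
\end{lemma}

\begin{proof}
Let $\lambda$ be strict. By Lemma \ref{lm:double} and Theorem \ref{tm:cores}, $\lh$ is realized by a unique structure on $W$, which depends continuously on $\lambda$. By uniqueness, its conformal boundary is fixed by the involution of $\Sigma$ acting on Teichm\"uller space. So it is the double of a unique conformal structure on the bordered surface $S$. The structure on $W$ therefore comes from a unique configuration with no ideal vertex.
\end{proof}

We denote the inverse homeomorphism by $\psi$.

\pg{A gap for the meridians}

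There can be infinitely many meridians of bounded mass, so the next statement is not formal.

\begin{lemma}\label{lm:gap}
If $\lambda$ is admissible, the infimum of $i(\lh,d)$ over the meridians $d$ other than the $c_v$ is greater than $2\pi$.
\end{lemma}

\begin{proof}
Choose $t>1$ and $\theta'>t\theta(\lambda)$ with $t\pi+\theta'<2\pi$, and let $K$ be the hull of $\psi(t\lambda)$. By co-compactness there is $\delta\in(0,1)$ such that two points of $\dr K$ at distance at most $\delta$ in $H^3$ are joined in $\dr K$ by a path of length at most $1$ and measure at most $\theta'$.

Let $d$ be a meridian with $i(\lh,d)\leq2\pi+1$, realized as a closed geodesic of $\dr K$. By point 1 of Lemma \ref{lm:curves}, $d$ can be cut into at most $k$ arcs, each within Hausdorff distance $\delta/4$ of its chord, where $k$ does not depend on $d$. The chords form a closed polygon in $H^3$.

Suppose that $d$ is long. Then one chord is long. By the thinness of hyperbolic polygons, it contains a point at distance at least $3$ from its ends and within $\delta/2$ of another chord. We thus find two points of $d$, at distance at most $\delta$ in $H^3$, that cut $d$ into two segments of length greater than $1$.

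Close up both segments with the short path joining these two points. Neither loop is contractible in $\dr K$, since a geodesic segment is shortest in its homotopy class. Each has measure at least $2\pi$ by Lemma \ref{lm:curves}. Hence
$$ i(\lh,d)\geq(4\pi-2\theta')/t>2\pi~. $$
Only finitely many meridians are not long, and Lemma \ref{lm:double} applies to them.
\end{proof}

\section{Rigidity}

In this section $\lambda$ is admissible, $i(\lambda,c_v)=2\pi$ for all $v$, and $F=b^{-1}(\lambda)$. All vertices are ideal for the elements of $F$. Let $\cC_0$ be the space of configurations with only ideal vertices, and let $\cT$ be the Teichm\"uller space of cusped hyperbolic metrics on $\dr M\setminus V$. By Lemma \ref{lm:cont}, the map $x\mapsto(x,m(x))$ embeds $F$ in $\cC_0\times\cT$.

\pg{Analyticity}

\begin{lemma}\label{lm:analytic}
Near each of its points, the image of $F$ is a real-analytic subset of $\cC_0\times\cT$.
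\end{lemma}

\begin{proof}
Let $(x_0,m_0)$ be in the image, and consider one component of $\dr M\setminus V$. Bending a metric $m\in\cT$ along $\lambda$ gives a holonomy, and a point of $S^2$ for each cusp of the universal cover. We claim that these depend analytically on $m$.

They are obtained from the fuchsian holonomy and cusp points of $m$ by applying the bending cocycle between two fixed complementary regions of $\lambda$. That cocycle is a limit of finite products of rotations about leaves separating the two regions, with bounded total angle \cite{EM}. The endpoints of the leaves extend holomorphically to quasi-fuchsian space, and the leaves involved form a compact family. So the products are holomorphic and uniformly bounded on a complex neighborhood of $m_0$. They converge at its real points, and the claim follows from Vitali's theorem.

A configuration $x$ also provides a holonomy and cusp points for this component. Normalize both sets of data by three points that are distinct at $x_0$, chosen among cusp points and attracting fixed points. The equality of the two sets of data, for all components, is then a finite system of analytic equations in $(x,m)$. It holds on the image of $F$.

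Conversely, let $(x,m)$ be a solution close to $(x_0,m_0)$. The peripheral holonomies are trivial. So each bent cusp is a vertical prism over a closed, locally convex Euclidean polygon of total turning $2\pi$, that is, over a convex polygon. Grafting it produces a punctured neighborhood of the vertex. The grafting of $m$ along $\lambda$ thus extends to a projective structure on $\dr M$.

On a compact fundamental domain, its developing map is close to the one for $x_0$. It therefore avoids the limit set of $\Gamma$, and descends to a local homeomorphism $\dr M\to\Omega/\Gamma$ that is close to the marking and sends $V$ to the vertices of $x$. This map is then a homeomorphism, isotopic to the marking relative to $V$. So the grafted surface is $U/\Gamma$. The grafting data of a projective surface are determined by its maximal round disks \cite{KP}. Hence $m(x)=m$ and $b(x)=\lambda$.
\end{proof}

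\pg{Contractibility}

\begin{lemma}\label{lm:rigidity}
Suppose that $i(\lambda,c_v)=2\pi$ for all $v\in V$. If $b^{-1}(\lambda)$ is compact, it has at most one point.
\end{lemma}

\begin{proof}
Suppose that $F$ is compact and non-empty. As a compact analytic set it can be triangulated. So it is a retract of a compact neighborhood $\cU$ in $\cC^*$. The compact set $b(\dr\cU)$ does not contain $\lambda$.

Normalize the elements of $F$ by sending three lifted vertices to $0,1,\infty$. For $x\in F$, let $e_s(x)$ be obtained by replacing a chosen lift of each vertex by the spherical disk of radius $s$ around it, and extending equivariantly. For small $s\geq0$ this is a configuration, continuous in $(x,s)$. Set
$$ \lambda(x,s,t)=(1+t)\,b(e_s(x))~. $$
By Lemma \ref{lm:cont} there is $\eps>0$ such that, for $x\in F$ and $s,t\in[0,\eps]$, the point $e_s(x)$ is interior to $\cU$, and $\lambda(x,s,t)$ satisfies (A1) and lies outside $b(\dr\cU)$. For $(s,t)\neq(0,0)$ this lamination is admissible and strict.

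Now move each $x\in F$ successively along the following paths:
\begin{itemize}
\item $e_s(x)$, for $s$ going from $0$ to $\eps$;
\item $\psi(\lambda(x,\eps,t))$, for $t$ going from $0$ to $\eps$;
\item $\psi(\lambda(x,s,\eps))$, for $s$ going from $\eps$ to $0$.
\end{itemize}
This homotopy ends at the single point $\psi((1+\eps)\lambda)$. It never meets $\dr\cU$, so it stays in $\cU$. Composing it with the retraction shows that $F$ is contractible.

A compact real-analytic set of dimension $k$ carries a non-zero $k$-dimensional homology class modulo $2$ \cite{BH}. So $F$ has dimension $0$, and it is a point.
\end{proof}

\section{Compactness}

\begin{lemma}\label{lm:compact}
Let $\lambda$ be admissible, and let $x_n\in\cC^*$ satisfy $b(x_n)=t_n\lambda$ with $t_n\to1$. Then a subsequence converges to some $x\in\cC^*$ with $b(x)=\lambda$.
\end{lemma}

The proof takes up this section. We pass to subsequences freely, and ``bounded'' means bounded independently of $n$.

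Let $m_n=m(x_n)$, and let $l_n(v)$ be the length of $c_v$ for $m_n$, which is $0$ if $v$ is ideal. We may assume that the set of ideal vertices is constant, and that each $l_n(v)$ either goes to $0$ or is bounded below. In the first case $v$ is {\bf pinched}.

\pg{Coordinates at a pinched vertex}

Let $\vt$ be a lift of a pinched vertex, and let $l=l_n(v)$. We choose upper half-space coordinates adapted to $\vt$, equivariantly under $\Gamma_n$.
\begin{itemize}
\item If $l>0$, we require that $D_{\vt}=\{|z|\geq1/l\}$ and that the vertical axis meets the link. We let $T_v$ be the set of points of $S$ at distance at most $\log(1/l)$ from $c_v$.
\item If $l=0$, we require that $\vt=\infty$ and that the link contains $0$ and has perimeter $1/2$. We let $T_v$ be the part of the cusp above height $1$.
\end{itemize}
Let $o_{\vt}$ be the point with coordinates $(0,1)$. For large $n$, the following hold.
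\begin{itemize}
\item[(a)] The set $X_n\setminus D_{\vt}$, and all the other lifted disks, lie in $\{|z|\leq1/2\}$.
\item[(b)] The $T_v$ are disjoint collars or cusps, which meet $\lambda$ only in the ends of its arcs. The curve bounding $T_v$ in the interior of $S$ has length close to $1/2$, and its lift around $\vt$ is at bounded distance from $o_{\vt}$.
\end{itemize}

To prove (a) for $l>0$, identify the complement of $D_{\vt}$, with its Poincar\'e metric, with the mirror by orthogonal projection. The link has diameter at most $l/2$, and it contains $X_n\setminus D_{\vt}$. It also contains the centers of the other disks, because the common perpendicular of two mirrors lies in $K_n$. There are at least three lifted disks and each meets $X_n$, so each of the other disks misses a point of the link and has radius at most $l/2$. All the sets in (a) are thus within distance $l$ of $0$, that is, in $\{|z|\leq\tanh(l/2)/l\}$. For $l=0$ the same argument applies in the Euclidean plane, where the link has diameter at most $1/4$.

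The first part of (b) follows from the collar lemma. For the second part when $l>0$, note that an arc of $\lambda$ leaves the mirror orthogonally, within $l/2$ of the vertical axis. After a length $\log(1/l)$ it is within $(l/2)\cosh\log(1/l)\leq1$ of $o_{\vt}$. The case $l=0$ is immediate.

\pg{A bound on the length}

Let $T$ be the union of the $T_v$, for $v$ pinched.

\begin{lemma}\label{lm:length}
The length of $\lambda$ in $S\setminus T$, for the metric $m_n$, is bounded.
\end{lemma}

\begin{proof}
We first bound below the injectivity radius of $\dr K_n$ at the points lying over the $1$-neighborhood of $S\setminus T$. Suppose that such points carry non-contractible loops with lengths going to $0$. Project them to $\dr K_n/G_n^+$, which is identified with a subsurface of $\Sigma$. Each loop is then homotopic to a power of a curve around a cusp, or of a simple closed geodesic $d_n$ with length going to $0$.

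In the second case $d_n$ lifts to a closed curve, since $G_n^+$ is torsion-free, so it is a meridian. Lemma \ref{lm:short} gives $t_n\,i(\lh,d_n)\leq2\pi+o(1)$. By Lemma \ref{lm:gap}, $d_n=c_v$ for some $v$, which must be pinched. In both cases the base point of the loop goes arbitrarily deep into some $T_v$, a contradiction.

We conclude by Bridgeman's averaging argument \cite{Br}. Let $s<1$ be a lower bound for the injectivity radius. By \eqref{eq:steiner}, the $\mu_n$-measure of an embedded disk of radius $s$ in $\dr K_n$ is at most $\mathrm{vol}(B(2))/C_2$, where $B(2)$ is a ball of radius $2$ in $H^3$. Integrate this over the centers lying in the $s$-neighborhood of $S\setminus T$. The area of $S$ is fixed, so Fubini's theorem bounds $\mu_n(S\setminus T)$.
\end{proof}

\pg{Enlarging the disks}

For each lift $\vt$ of a pinched vertex, let $D'_{\vt}=\{|z|\geq3\}$ in the coordinates adapted to $\vt$. For the other vertices let $D'_{\vt}=D_{\vt}$. We claim that:
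\begin{itemize}
\item[(c)] in the coordinates adapted to a pinched $\vt$, all the disks $D'_{\wt}$ with $\wt\neq\vt$ lie in $\{|z|\leq1\}$.
\end{itemize}
By (a) we may assume that $\wt$ is pinched. Let $a\in D_{\vt}$ and $a'\in D_{\wt}$ be the points at infinity of the two systems of coordinates, and let $q$ be a point of a third disk. For $p\in D'_{\wt}$, consider the M\"obius invariant
$$ \frac{|a-q|\,|p-a'|}{|p-a|\,|a'-q|}~. $$
In the coordinates adapted to $\wt$ it equals $|a-q|/|p-a|$, which is at most $2/5$ by (a). In those adapted to $\vt$ it equals $|p-a'|/|a'-q|$. Hence $|p-a'|\leq2/5$ there, and (c) follows.

By (a) and (c), the disks $D'_{\vt}$ are disjoint and avoid the limit set of $\Gamma_n$. They define a configuration with the same group $\Gamma_n$ and no ideal vertex. Let $\rho'_n$ be the corresponding representation of $\pi_1W$.

\begin{lemma}\label{lm:algebraic}
After conjugation and extraction, $\rho'_n$ converges, the reflections in the enlarged disks converge, and each sequence $o_{\vt}$ is bounded in $H^3$.
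\end{lemma}

\begin{proof}
By Lemma \ref{lm:length}, each arc of $\lambda$ has bounded length outside $T$. By (b), the ends of this part of the arc are at bounded distance from the new mirrors. The doubled arc has translation length, for $\rho'_n$, equal to twice the distance between these mirrors. This length is therefore bounded.

The rest of $\lambda$ avoids $T$, so it has bounded length for $m_n$. Replace each of its irrational components by a weighted simple closed curve, close enough in measure and in the Hausdorff topology that the length for $m_n$ changes by at most $1$. The translation length of a closed curve of $S$ in $\Gamma_n$ is at most its length for $m_n$. After doubling we obtain multicurves as in Theorem \ref{tm:algebraic}, with $\beta=\lh$. That theorem applies by Lemma \ref{lm:double} and (A2), so a subsequence of $(\rho'_n)$ converges.

Each reflection normalizes $\rho'_n(\pi_1W)$ and induces a fixed automorphism. The limit group is non-elementary, so the reflections converge, and so do their mirrors.

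Let $\vt$ be pinched and $\wt\neq\vt$. By (c), their new mirrors stay at distance at least $\log3$. The foot of their common perpendicular on the first mirror therefore converges. By (c) again, this foot is at bounded distance from $o_{\vt}$.
\end{proof}

\pg{Metrics on the boundary}

We return to the original hulls $K_n$. Cut $\Sigma$ along the pinched curves $c_v$, and let $Y$ be a component that contains a component of $S$. It carries the doubled metric, still called $m_n$, and the lamination $\lh$.

Let $f_n:\tilde Y\to\dr K_n$ be the locally isometric map from the universal cover of $Y$. It is equivariant under a representation $\rho_n$ of $\pi_1Y$. This representation only involves $\Gamma_n$ and the reflections that were not modified, so it is the restriction of $\rho'_n$. It therefore converges to a representation $\rho$ with the same kernel and with discrete, torsion-free image.

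\begin{lemma}\label{lm:metric}
Each closed curve in $Y$ has bounded length for $m_n$.
\end{lemma}

\begin{proof}
Let $\theta=\theta(\lambda)$, and fix $\eps>0$ with $\theta+6\eps<\pi$. A {\bf plaque} is a complementary region of $\lh$ in $\tilde Y$. For two plaques $A,A'$, let $\delta(A,A')$ be the measure of the leaves that separate them. This does not depend on the metric.

Cut $Y$ along the arcs and the closed leaves of $\lh$, and call the components {\bf pieces}. In a piece $Z$, the infimum of the measures of paths defines a pseudo-distance. It is continuous, since there is no atom. It vanishes on each of the finitely many complementary regions, whose union is dense. As $Z$ is connected, it vanishes identically.

Choose a plaque over each piece. Subdividing paths, and joining the subdivision points to the chosen plaques by paths of small measure, we obtain two facts.
\begin{itemize}
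\item[(i)] If $A$ is the plaque chosen over $Z$, then $\pi_1Z$ is generated by elements $g$ with $\delta(A,gA)<\eps$.
\item[(ii)] Any two translates of chosen plaques are joined by a finite chain of such translates, in which consecutive terms satisfy $\delta\leq\theta+3\eps$.
\end{itemize}

An {\bf anchor} of a plaque $A$ is a sequence of points $p_n\in(\tilde Y,m_n)$, in the same lifted piece as $A$, such that $f_n(p_n)$ is bounded and the leaves separating $p_n$ from $A$ have measure at most $\eps$. We show that the plaques can be chosen to have anchors.

If $Z$ reaches a pinched vertex, choose a plaque that reaches it too, and take $p_n$ in this plaque on the boundary of the lifted collar or cusp. This is an anchor by (b) and Lemma \ref{lm:algebraic}.

Otherwise $Z$ is bounded by closed leaves, so $\pi_1Z$ is not abelian. By (i) there are non-commuting $g,g'\in\pi_1Z$ with $\delta(A,gA),\delta(A,g'A)<\eps$. Their commutator has mass less than $4\eps$. Non-contractible closed curves of $\dr K_n$ have measure at least $2\pi$, so this commutator is not in the kernel of $\rho_n$. Thus $\rho(g)$ and $\rho(g')$ do not commute. By discreteness they have no common fixed point in $S^2$.

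Take any $q_n\in A$, and set $y_n=f_n(q_n)$. One of the segments $[y_n,\rho_n(g)y_n]$ and $[y_n,\rho_n(g')y_n]$ passes at bounded distance from the origin of $H^3$. Indeed, otherwise a subsequence of $(y_n)$ would converge to a point of $S^2$ fixed by both $\rho(g)$ and $\rho(g')$. By point 1 of Lemma \ref{lm:curves}, these segments are at bounded distance from the images of the geodesics $[q_n,gq_n]$ and $[q_n,g'q_n]$. A suitable point $p_n$ on one of these geodesics is therefore an anchor.

Since $\rho_n$ converges, translates of anchors are anchors. The geodesic between the anchors of two consecutive plaques in (ii) has bending at most $t_n(\theta+5\eps)$, which is less than $\theta+6\eps<\pi$ for large $n$. Its endpoints have bounded images in $H^3$. By point 1 of Lemma \ref{lm:curves}, its length is bounded. Applying this along a chain from $A$ to $\gamma A$ bounds $d(p_n,\gamma p_n)$ for each $\gamma\in\pi_1Y$.
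\end{proof}

\pg{Proof of Lemma \ref{lm:compact}}

Let $\bar x_n$ be the configuration obtained from $x_n$ by replacing each pinched disk by a point of $X_n$ contained in it. Double its conformal boundary along the remaining circles. The result is a Riemann surface of finite type, whose components are marked by the surfaces $Y$, and it is a quotient of an open set containing $U_n=S^2\setminus X_n$.

Its hyperbolic metric is dominated by the Thurston metric of $U_n$. So the hyperbolic length of a closed curve $c\subset Y$ is at most its length for $m_n$ plus $t_n\,i(\lh,c)$. This is bounded by Lemma \ref{lm:metric}. These Riemann surfaces therefore stay in a compact part of Teichm\"uller space, and a subsequence of $(\bar x_n)$ converges to a configuration $x$ whose ideal vertices are the pinched ones.

By (a), a pinched disk is either a point, or is separated from all other vertices by an annulus whose modulus goes to infinity. Two of those other vertices stay apart, so the disk shrinks to a point. Hence $x_n\to x$ in $\cC$.

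It remains to check that $x$ is not flat. By Lemma \ref{lm:metric} we may assume that $m_n$ converges on each $Y$, with cusps at the pinched vertices. Fix a vertex $v$. Its link for $x_n$ is a polygon with a fixed number of sides, and the exterior angles converge to weights of $\lambda$, which lie in $(0,\pi)$. The side lengths are the distances between consecutive arcs along $c_v$, or are proportional to those along the inner boundary of $T_v$ if $v$ is pinched. So their ratios converge to positive numbers.

The links, rescaled if $v$ is pinched, thus converge to a polygon with non-empty interior. Since $X_n\to X$, this polygon is the link of $v$ for $x$. If $X$ were contained in a circle, that link would be a segment. So $x\in\cC^*$, and $b(x)=\lambda$ by Lemma \ref{lm:cont}. \qed

\section{Proof of the main theorems}

\pg{Proof of Theorem \ref{tm:main}}

By Section 1, $b$ is continuous, takes admissible values, and determines which vertices are ideal. Let $\lambda$ be admissible. Lemma \ref{lm:compact}, applied to $\psi(t_n\lambda)$ with $t_n\downarrow1$, shows that $b^{-1}(\lambda)$ is not empty. Applied with $t_n=1$, it shows that $b^{-1}(\lambda)$ is compact.

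If no vertex is ideal, this fiber is a point by Lemma \ref{lm:strict}. If all vertices are ideal, it is a point by Lemma \ref{lm:rigidity}. In the remaining case, double $M$ along the disks $\Delta_v$ of the strictly hyperideal vertices. Each $x\in b^{-1}(\lambda)$ gives a configuration on this double, with group $G^+$, with the same hull $K$, and with only ideal vertices. Its bending lamination is the corresponding double of $\lambda$. By the previous case this configuration is unique. Its conformal boundary is the double of that of $x$, so $x$ is unique as well.

Finally, let $\lambda_n\to\lambda$ be admissible laminations, and let $\cU$ be a compact neighborhood of $b^{-1}(\lambda)$. By Lemma \ref{lm:compact} and uniqueness, the path $t\mapsto b^{-1}(t\lambda')$, for $t\geq1$, is continuous at $t=1$ for each admissible $\lambda'$. We can thus choose $\eps>0$ such that:
\begin{itemize}
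\item $\psi((1+\eps)\lambda)$ is interior to $\cU$;
\item for large $n$ and $t\in[1,1+\eps]$, $t\lambda_n$ is admissible and lies outside $b(\dr\cU)$.
\end{itemize}
For large $n$, the path $b^{-1}(t\lambda_n)$, $t\in[1,1+\eps]$, ends in $\cU$ by Lemma \ref{lm:strict}, and it avoids $\dr\cU$. So $b^{-1}(\lambda_n)\in\cU$, and $b^{-1}$ is continuous. \qed

\pg{Proof of Theorem \ref{tm:angles}}

Let $V$ be the set of vertices of $\sigma$, and let $\lambda$ consist of its edges with the weights $w$.

A hyperideal manifold determines a configuration \cite[Section 7]{S2}. Its truncation meets the mirrors orthogonally, so the $G$-orbit of the lifted truncation is convex. This orbit is bounded by faces spanned by geodesics with endpoints in $X$, so it equals $K$. Conversely, if $b(x)=\lambda$, attaching to $K/G$ the orthogonal prism over each strictly hyperideal link gives a hyperideal manifold with combinatorics $\sigma$ and angles $w$. By Theorem \ref{tm:main}, it only remains to determine when $\lambda$ is admissible.

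(A1) holds by assumption. The surface $S$ retracts onto the dual graph, in which the boundary of each dual face is embedded. So (A2) and (A3) are the two conditions of the theorem.

(A4) is automatic. A line whose mass is less than $\min w$ is a lift of an edge, or of a diagonal of a face. Its endpoints project to distinct vertices. Two such vertices are joined by at most one edge or diagonal, because two faces meet in at most an edge. So two parallel lines of this kind coincide. \qed

\section{Remarks}

\pg{Circle patterns}

The boundaries of the planes containing the faces form a circle pattern on $\Omega/\Gamma$, see \cite[Section 9]{S2} and \cite{S3}. When $M$ is a handlebody and $w$ sums to $2\pi$ around every vertex, Theorem \ref{tm:angles} gives a unique Schottky structure on $\dr M$ carrying a Delaunay circle pattern with the prescribed combinatorics and angles.

\pg{What is not covered}

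We have stayed in the convex co-compact setting of \cite{S2}, so weights equal to $\pi$ are excluded. They correspond to cusps and to tangent disks, and are treated for convex cores in \cite{Du}. The argument of Section 3 is topological, and it does not give infinitesimal rigidity. For convex cores, infinitesimal rigidity and the parametrization by the induced metric were obtained in \cite{DS2}. We do not prove the analogous statements for non-polyhedral hulls with ideal vertices.

\end{document}
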